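\documentclass{amsart}
\usepackage{amssymb}

\def\F{{\bf F}} \def\Q{{\bf Q}} \def\Z{{\bf Z}} \def\PP{{\bf P}}
\def\Qb{\overline{\bf Q}} \def\OO{{\mathcal O}} \def\XX{{\mathcal X}}
\def\p{{\mathfrak p}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{Lemma}{Lemma}
\newtheorem*{Proposition}{Proposition}
\newtheorem*{Theorem}{Theorem}
\newtheorem*{Corollary}{Corollary}

\begin{document}

\title{Reducibility of lacunary polynomials $f(x,y)$ modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\in\Z[x,y]$ be absolutely irreducible of degree $d$ and height
$H$, with $t\ge3$ terms. We show that, apart from binomial factors,
$f\bmod p$ is absolutely irreducible for all primes
$p>(dH)^{ct^{84}}$, where $c$ is an absolute constant. The known
bounds in Ostrowski's theorem are exponential in $d$. Ours is
polynomial in $d$ for fixed $t$, and its number of digits is
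polynomial in the length of the sparse representation of $f$. It also
bounds the product of all exceptional primes $p>2d^2$. Examples show
that in this statement binomial factors have to be allowed and the
exponent has to grow like a power of $t$.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Ostrowski, an absolutely irreducible polynomial
$f\in\Z[x,y]$ becomes reducible over $\overline{\F}_p$ for only
finitely many primes $p$. Let $f$ have degree $m$ in $x$ and $n$ in
$y$, and let the height $H$ be the largest absolute value of a
coefficient. Improving an estimate of Zannier \cite{Z}, Ruppert
\cite{R} proved that no prime
$$p>[m(n+1)n^2+(m+1)(n-1)m^2]^{mn+\frac{n-1}{2}}\cdot H^{2mn+n-1}$$
is exceptional. Gao and Rodrigues \cite{GR} replaced the exponent of
$H$ by about twice the number of lattice points in the Newton polygon.

These estimates take no account of missing terms inside the polygon.
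A polynomial such as $x^d+y^d+x^ay^b-x^by^a+1$ is written down with
$O(\log d)$ digits, while the bounds for $p$ have about $d^2\log d$
digits. In characteristic $0$, Fuchs, Mantova and Zannier \cite{FMZ}
and Amoroso and Sombra \cite{AS} showed that factorization is governed
by the number of terms, provided that the degree in one variable is
bounded. Factors that depend on a single monomial have to be set aside
in such statements, cf.\ the conjecture in the introduction of
\cite{AS}. Over an algebraically closed field these factors are
products of binomials. We show that, with the same exception, the
number of terms also governs Ostrowski's theorem. Neither degree has
to be bounded.

\begin{Theorem}
There is an absolute constant $c$ with the following property. Let
$f\in\Z[x,y]$ be absolutely irreducible with $t\ge3$ terms, height $H$
and degree at most $d$ in each variable, where $d\ge2$. Call a prime
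$p$ good if, over $\overline{\F}_p$, the reduction of $f$ is the
product of exactly one irreducible polynomial with at least three
terms and of some (possibly no) binomials. Then
$$\prod_{p>2d^2,\ p\ \text{\rm not good}}p\ \le\ (dH)^{ct^{84}}.$$
\end{Theorem}

\begin{Corollary}
Let $c$ be large enough and $p>(dH)^{ct^{84}}$.
\begin{enumerate}
\item If no two sides of the Newton polygon of $f$ are parallel, then
$f\bmod p$ is absolutely irreducible.
\item In all cases $f\equiv0\bmod p$ has a nonsingular solution, so
that $f=0$ is soluble in $\Z_p$.
\end{enumerate}
\end{Corollary}

As in \cite{R}, reducibility modulo $p$ is detected by a drop in the
rank of a matrix, and our matrices still have about $mn$ columns. The
point is to make the rank drop by a fixed proportion. Then a minor is
divisible by so high a power of $p$ that the degree cancels from the
exponent. We achieve this for every curve whose geometric genus is
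comparable with $mn$, lacunary or not (lemma 2). The number of terms
enters through the Wronskian argument of Brownawell--Masser \cite{BM}
and Voloch \cite{V} (lemma 1). Section 2 states these two lemmas and
deduces the theorem. They are proved in sections 3 to 5.

The examples in section 6 show that the shape of the theorem cannot be
changed much:

\begin{Proposition}
\begin{enumerate}
\item If no binomial factors are allowed for good primes, the theorem
fails for $t=4$ with every constant exponent.
\item The exponent $ct^{84}$ cannot be replaced by a function which is
$o(\sqrt t)$.
\end{enumerate}
\end{Proposition}

The examples of \cite{R}, which under the Bouniakowsky conjecture have
exceptional primes $p\ge H^{2m}$, have at most five terms, and the
factor that splits off there is indeed a binomial. The polynomial
$x^p+y^p+1$ shows that the bound in the corollary must involve $d$. We
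have not tried to optimize the number $84$, and we do not know the
true order of the exponent.

\section{Two restrictions on reducibility}

The proof passes through number fields, so we work over a number field
$K$ with ring of integers $\OO$ and discriminant $D_K$. All implied
constants are absolute. For a function $e\ge0$ on the primes $\p$ of
$\OO$ put
$$w(e)=\frac1{[K:\Q]}\sum_\p e(\p)\log N\p .$$
The \emph{weight} of a set of primes is $w$ of its characteristic
function. It does not change if the primes are replaced by all primes
above them in an extension in which they are unramified.

The \emph{size} $s(A)\ge0$ of a nonzero polynomial or vector with
coefficients in $\OO$ is the logarithm of the largest $L_1$-norm of a
conjugate of $A$. The primes dividing $\alpha\in\OO\setminus\{0\}$
satisfy $w(\ord\alpha)\le s(\alpha)$. For $f$ of total degree $D\ge1$
put
$$\lambda(f)=s(f)+\log 2D+\frac{\log|D_K|}{[K:\Q]} .$$
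We fix an extension of each $\p$ to $\Qb$. Its residue field $k$ is
algebraically closed. A bar denotes reduction, and reductions are
always factored over $k$. We write $\deg f=(m,n)$ for the pair of
partial degrees and compare such pairs componentwise.

\begin{Lemma}
Let $k$ be an algebraically closed field of characteristic $0$ or
$>2mn$. Let $F\in k[x,y]$ have $t$ terms and $\deg F\le(m,n)$. Let $G$
be an irreducible factor of $F$ with at least three terms and with
Newton polygon of area $V$. Put $\chi=2g-2+\#\Sigma$, where $g$ is the
genus of the smooth projective model of $G=0$ and $\Sigma$ is the set
of zeros and poles of $x$ and $y$ on it. Then $\chi\le2V$.

Order the terms of $F$ by their degree in $y$ and divide them into
blocks, cutting only at places where this degree jumps by more than
$$t^2\cdot\frac{\chi}{2V}\cdot\deg_yG .$$
Then $G$ divides the sum of the terms in each block.
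\end{Lemma}

\begin{Lemma}
Let $f\in\OO[x,y]$ be absolutely irreducible of degree $(m,n)$ with
$m\ge n\ge1$, and let $g$ be its geometric genus.
\begin{enumerate}
\item The primes for which $\bar f$ is divisible by a product of two
polynomials of positive degree in $y$ have weight $\ll n^7\lambda(f)$.
\item Let $M\ge1$ be an integer with $g\ge mn/M$. The primes for which
$\bar f$ is divisible by a product of two irreducible polynomials of
degree $\ge n/M$ in $y$ have weight $\ll M^{28}\lambda(f)$.
\end{enumerate}
\end{Lemma}

We also need a remark on resultants. Let $A,B\in\OO[x,y]$ be nonzero,
coprime in $K(x)[y]$ and of degree $\le n$ in $y$. Let $\nu(\p)$ be
the degree in $y$ of $\gcd(\bar A,\bar B)$ if $\bar A\ne0$, and $0$
otherwise. Then
\begin{equation}\label{res}
w(\nu)\le n\,(s(A)+s(B)).
\end{equation}
Indeed the Sylvester matrix has corank $\ge\nu(\p)$ modulo $\p$, so
$\p^{\nu(\p)}$ divides the resultant. Hadamard's inequality on the
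circle $|x|=1$ bounds the size of each coefficient of the resultant by
the right hand side.

\bigskip

{\it Proof of the theorem:} Here $K=\Q$. The Newton polygon of $f$ has
area $V>0$. Its width in the direction of a linear form is a norm on
linear forms. Choose a basis of the integral forms that realizes the
two successive minima. After the corresponding monomial change of
variables and multiplication by a monomial, Minkowski's second theorem
gives
$$\deg f=(m,n),\qquad 1\le n\le m\le d,\qquad mn\ll V,$$
with $f$ still absolutely irreducible. We have
$\lambda=\lambda(f)\ll\log dH$. The primes dividing a coefficient have
weight $\le t\lambda$ and are discarded. For the other primes the
change of variables does not affect being good. Such a prime
$p>2d^2$ which is not good falls under one of three cases.

{\sl Case I: $\bar f$ has an irreducible factor $G$ with at least
three terms and $\nu=\deg_yG<n/t^3$.} Cut $f$ at all jumps larger than
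$t^2\nu$. This gives $f=\sum_iy^{e_i}f_i$ with $y\nmid f_i$ and
$n_0=\max\deg_yf_i\le t^3\nu<n$. By lemma 1, $G$ divides all
$\bar f_i$. In particular $\deg_yf_i\ge\nu\ge1$. The $f_i$ have no
common factor over $\Q$ because $f$ is irreducible. So there are
integers $0\le c_i\le d$, depending only on the decomposition, such
that $f_1$ and $\sum_{i\ge2}c_if_i$ are coprime in $\Q(x)[y]$. Since
$\nu\ge n_0/t^3$, \eqref{res} shows that the primes leading to a given
decomposition have weight $\ll t^3\lambda$. At most $t$ decompositions
occur.

{\sl Case II: $\bar f$ is divisible by a product of two irreducible
polynomials of degree $\ge n/t^3$ in $y$.} Apply lemma 1 over $\Qb$
with $F=G=f$. Some jump is at least $n/t$, and $f$ cannot divide the
blocks obtained by cutting there. Hence $\chi\ge2V/t^3\gg mn/t^3$.
Moreover $\#\Sigma\le4m$. So either $n\ll t^3$ or $g\gg mn/t^3$. By
lemma 2 these primes have weight $\ll t^{84}\lambda$.

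{\sl Case III: $\bar f$ is a product of binomials.} Each of them is
parallel to one of the at most $t$ sides of the Newton polygon. For
some side the product $G$ of these binomials has degree $\ge n/t$ in
$y$. Let $f_1$ be the sum of the terms of $f$ on that side. Grade the
polynomials by a nonzero linear form that is constant on the side.
Then $G$ is homogeneous, so it divides the homogeneous component
$\bar f_1$ of $\bar f$. As $f$ and $f_1$ are coprime, \eqref{res}
shows that these primes have total weight $\ll t^2\lambda$.

Adding the three weights proves the theorem. \qed

\medskip

{\it Proof of the corollary:} The prime $p$ is good and larger than
$H$. A binomial factor forces two parallel sides, which gives (1). The
unique factor $G$ with at least three terms is defined over $\F_p$. By
Weil's bound it has $p+O(d^2\sqrt p)$ zeros in $\F_p^2$. It does not
divide $\partial\bar f/\partial y$, so this derivative vanishes at
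only $O(d^2)$ of them. This gives (2). \qed

\section{Proof of Lemma 1}

Since $G$ is irreducible with at least three terms, its Newton polygon
$\Delta$ has area $V>0$. By Baker's inequality, which holds in every
characteristic \cite{Be}, $g$ is at most the number of interior
lattice points of $\Delta$. Also $\#\Sigma$ is at most the number of
lattice points on the boundary. Pick's formula gives $\chi\le2V$.

Regard the monomials of $F$ as functions on the curve, and let
$u_0,\dots,u_r$ be a minimal linearly dependent set of them. The
divisor $D=-\min_i\operatorname{div}u_i$ is supported on $\Sigma$ and
has degree $\le2mn$. At any point the vanishing orders of the linear
system spanned by the $u_i$ lie between $0$ and $\deg D$, so they are
distinct in $k$. Therefore the Wronskian $W$ of any $r$ of the $u_i$
is a nonzero $\binom r2$-fold differential. Up to a constant it does
not depend on the omitted function. It is regular outside $\Sigma$. At
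$P\in\Sigma$ we omit a function of least order and obtain
$$\ord_PW\ge\sum_{i=0}^r\ord_Pu_i+\ord_PD-\binom r2 .$$
Summing over all points gives $\deg D\le\binom r2\chi\le t^2\chi/2$.

Let $x^iy^j\ne1$ be a quotient of two of the $u$'s. Its degree $e$ as
a function on the curve is at most $\deg D$. On the other hand $e$ is
the length of the image of $\Delta$ under $\det((i,j),\cdot)$. This is
clear for $j=0$ and follows in general by a monomial change of
variables. If the longest chord of $\Delta$ parallel to $(i,j)$ is
$\tau\cdot(i,j)$ with $\tau>0$, then $V\le\tau e$ and
$\tau|j|\le\deg_yG$. Hence
$$|j|\le\frac eV\deg_yG\le t^2\cdot\frac\chi{2V}\cdot\deg_yG .$$
So each minimal dependent set lies in one block. The relation $F=0$ is
a linear combination of relations on minimal dependent sets, and
therefore holds for each block separately. \qed

\section{Adjoint polynomials}

In this section $f\in\OO[x,y]$ is absolutely irreducible of degree
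$(m,n)$, the smooth projective model $X$ of $f=0$ has genus $g\ge2$,
and $\lambda=\lambda(f)$. Let $P(m,n)$ be the space of polynomials
over $K$ of degree $\le(m,n)$. The primes with
$\deg\bar f\ne\deg f$ have weight $\le2\lambda$.

For a subspace $L\subset K^N$ let $\bar L\subset k^N$ be the span of
the reductions of its integral vectors. It has the same dimension as
$L$. Let $h(L)\ge0$ be the absolute logarithmic height of the
Pl\"ucker vector of $L$, with Euclidean norms at the infinite places.
One has $h(L_1\cap L_2)\le h(L_1)+h(L_2)$ \cite[2.8.13]{BG}.

By the Bombieri--Vaaler theorem \cite[2.9.4]{BG}, $L$ has a basis
whose logarithmic Weil heights have sum at most
$h(L)+\kappa\dim L$, where $\kappa=\log2N+[K:\Q]^{-1}\log|D_K|$. By
Minkowski's theorem a vector of height $\eta$ has an integral multiple
of size $\le\eta+\kappa$. This gives Siegel's lemma in the following
form.

\medskip

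(S) {\it For $u>0$ the integral vectors of $L$ of size at most
$\kappa+(h(L)+\kappa\dim L)/u$ span a subspace of codimension $<u$ in
$L$.}

\begin{Lemma}
Let $L\subset K^N$ have dimension $r$. Let $\mu:K^N\to P(jm,jn)$ be a
linear map that sends the unit vectors to integral polynomials of size
$\le\eta$. Put $L_0=\{v\in L:f\mid\mu v\}$. If $\deg\bar f=\deg f$ let
$e(\p)$ be the codimension of $\bar L_0$ in
$\{v\in\bar L:\bar f\mid\bar\mu v\}$, and otherwise let $e(\p)=0$.
Then
$$h(L_0)+w(e)\le h(L)+r(\eta+\log N+j\lambda).$$
\end{Lemma}

{\it Proof:} For almost all roots of unity $\zeta$ the polynomial
$f(\zeta,y)$ has $n$ roots, and the sum of their heights is at most
$s(f)$. So the curve has infinitely many points $(\zeta,\beta)$ with
$\beta$ of height $\le\lambda/n$. Choose $r'=\dim L/L_0$ of them such
that the forms $l_i(v)=(\mu v)(\zeta_i,\beta_i)$ cut out $L_0$ in $L$
over $\Qb$. Contracting a Pl\"ucker vector of $L$ with
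$l_1\wedge\dots\wedge l_{r'}$ gives a Pl\"ucker vector of $L_0$. At a
finite place this multiplies the norm by at most
$\prod_i\max(1,|\beta_i|)^{jn}$. At an infinite place there is a
further factor $(Ne^\eta)^{r'}$.

Let $\pi$ be a uniformizer at $\p$. A basis of the $\p$-integral
vectors of $L_0$ can be extended to one of $L$ in such a way that
$e(\p)$ of the new vectors satisfy $\mu v\equiv\pi B\bmod f$ with a
$\p$-integral $B\in P(jm,jn)$. So at the places above $\p$ we gain a
factor $|\pi|^{e(\p)}$. Taking logarithms and summing over all places
proves the lemma. \qed

\medskip

Let $\Omega\subset P(m-2,n-2)$ be the space of adjoint polynomials,
i.e.\ of those $A$ for which $A\,dx/f_y$ is holomorphic on $X$. It has
dimension $g$. The next lemma says that $\Omega$ has small height and
that, for most $\p$, it nearly decomposes when $\bar f$ does.

\begin{Lemma}
We have $h(\Omega)\ll g\lambda$. Furthermore there is a function
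$\rho\ge0$ with $w(\rho)\ll g\lambda$ and the following property. If
$\deg\bar f=\deg f$ and $\bar f=GG'$ with $G$ irreducible and
$G\nmid G'$, then
$$\bar\Omega^\circ=(\bar\Omega\cap(G))\oplus(\bar\Omega\cap(G'))$$
has codimension at most $\rho(\p)$ in $\bar\Omega$.
\end{Lemma}

{\it Proof:} Let $\XX$ be the minimal regular model of $X$ over $\OO$,
let $\omega$ be its dualizing sheaf and $\Lambda=H^0(\XX,\omega)$. We
give $\Lambda$ the norms
$\|\theta\|^2=\frac i2\int\theta\wedge\bar\theta$ at the embeddings
$\sigma$ of $K$. The arithmetic Noether formula (\cite{Fa}, \cite{MB}
in the semistable case, \cite{Sa} in general) reads
$$12\,\widehat{\deg}\det R\Gamma(\XX,\omega)=(\omega,\omega)
+\sum_\p\delta(\p)\log N\p
+\sum_\sigma\bigl(\delta_{\rm Fal}(X_\sigma)-4g\log2\pi\bigr).$$
Here $\delta(\p)$ is the Euler characteristic of the fibre $\XX_k$,
minus $2-2g$, plus the Swan conductor of $H^1$. The left hand side is
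at most $12\,\widehat{\deg}\Lambda$, since torsion in
$H^1(\XX,\omega)$ contributes negatively. The Arakelov
self-intersection $(\omega,\omega)$ of a minimal model is nonnegative
(\cite{Fa}, \cite{Su}), and $\delta_{\rm Fal}>-2g\log2\pi^4$ by Wilms
\cite[Corollary 1.2]{W}. Hence
\begin{equation}\label{noe}
w(\delta)\le12\,\frac{\widehat{\deg}\Lambda}{[K:\Q]}+O(g).
\end{equation}

{\sl The height.} Fix $\p$ and let $R$ be the strict henselization at
$\p$, with uniformizer $\pi$. Let $Y\subset\PP^1_R\times\PP^1_R$ be
the closure of $f=0$, and let $\XX'$ be a regular model that dominates
$Y$ and $\XX_R$. Then $H^0(\XX',\omega_{\XX'})=\Lambda_R$, and the
direct image of $\omega_{\XX'}$ is contained in
$\omega_Y=\OO_Y(m-2,n-2)$. So the adjoint polynomials of the elements
of $\Lambda$ are integral. We regard $\Lambda$ as a submodule of
$\Omega\cap\OO[x,y]$ and call $\iota(\p)$ its colength at $\p$.

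Fix a complex embedding and let $\theta=A\,dx/f_y$. If
$y_1,\dots,y_n$ are the roots of $f(x,\cdot)$ for a general $x$, then
$$A(x,y)=\sum_{i=1}^n\frac A{f_y}(x,y_i)\cdot\frac{f(x,y)}{y-y_i}.$$
For $|x|\le1$ the coefficients of $f(x,y)/(y-y_i)$ are at most
$e^{s(f)}$: divide starting from the top if $|y_i|\le1$ and from the
bottom otherwise. So each coefficient $A_j(x)$ of $y^j$ in $A$
satisfies $|A_j(x)|^2\le ne^{2s(f)}\sum_i|(A/f_y)(x,y_i)|^2$.
Integration over the unit disc shows that the Euclidean norm of the
coefficient vector of $A$ is at most $n\sqrt m\,e^{s(f)}\|\theta\|$.
For the Euclidean norms $\Lambda$ has degree
$-[K:\Q](h(\Omega)+w(\iota))$. Comparison with \eqref{noe} gives
$$h(\Omega)+w(\iota)+\tfrac1{12}w(\delta)\ll g\lambda .$$

{\sl The decomposition.} Let $\XX_k$ have components
$\Gamma_1,\dots,\Gamma_N$ of geometric genera $g_i$, and put
$\alpha=\sum g_i$. Its Euler characteristic is $1-2\alpha-\tau+N$,
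where the toric rank $\tau$ is at most $g-\alpha$. So
$\delta(\p)\ge N-1+g-\alpha\ge0$, and the three terms in the last
display are nonnegative. The numbers $w_i=\omega\cdot\Gamma_i$ satisfy
$w_i\ge0$ by minimality and $w_i\ge2g_i-2$ by adjunction, and their
sum is at most $2g-2$. Hence for each $j$
\begin{equation}\label{poles}
w_j-(2g_j-2)\le\sum_i(w_i-2g_i+2)\le2\delta(\p).
\end{equation}
We show that $\rho=\iota+2\delta$ has the required property. The image
of $\Lambda\otimes k$ in $\bar\Omega$ has codimension $\le\iota(\p)$.
It suffices to find a subspace of $\Lambda\otimes k$ of codimension
$\le2\delta(\p)$ that is mapped into $\bar\Omega^\circ$.

Since $G$ is a simple factor, $Y$ is smooth over $R$ at the generic
point of $G=0$. So there is exactly one component $\Gamma$ of
$\XX'_k$ mapping onto this curve. It has multiplicity one and maps
birationally. If $\Gamma$ is contracted in $\XX_R$, then all global
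sections of $\omega_{\XX'}$ vanish on it, and all of
$\Lambda\otimes k$ is mapped into $(G)$. Otherwise, by \eqref{poles},
the elements of $\Lambda_R$ restrict to differentials on the
normalization $\tilde\Gamma$ whose poles are bounded by a fixed
effective divisor of degree $\le2\delta(\p)$. So it is enough to show
that $\bar A\in\bar\Omega^\circ$ whenever $A\in\Lambda_R$ restricts to
a holomorphic differential on $\tilde\Gamma$.

Such a differential is a section of $\omega_\Gamma$. Consider the
adjunction sequence
$$0\to\omega_{\XX'}\to\omega_{\XX'}(\Gamma)\to\omega_\Gamma\to0,$$
in which the second map is $\theta\mapsto(\pi\theta)|_\Gamma$. A
regular model with a component of multiplicity one is cohomologically
flat \cite[9.1.24]{L}, so $H^1(\XX',\omega_{\XX'})$ has no torsion.
Therefore our differential comes from a section $\theta$ of
$\omega_{\XX'}(\Gamma)$. Let $B$ be the adjoint polynomial of
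$\pi\theta\in\Lambda_R$. Then $G$ divides $\bar A-\bar B$. As $\theta$
is regular outside $\Gamma$, the function $B/\pi$ is regular on the
affine part of $Y$ outside the curve $\pi=G=0$. So $G'$ divides
$\bar B$, and $\bar A\in\bar\Omega^\circ$. \qed

\medskip

We now construct functions of small degree on $X$ that distinguish the
factors of $\bar f$. The linear map used is that of the base point
free pencil trick. For this trick and for the theorems of Clifford and
Castelnuovo see \cite[Chapter III]{ACGH}.

\begin{Lemma}
Let $a,b\ge0$ be integers and $T\ge1$, with
$$(a+1)(b+1)\ge g/T\quad\text{ and }\quad\gamma:=an+bm+g/T<g .$$
Then there are a nonzero $A\in\Omega$, a subspace $U\subset\Omega$ and
a set $S$ of primes of weight $\ll T^2\lambda$ with the following
properties.
\begin{enumerate}
\item $A$ and the elements of a basis of $U$ are integral of size
$\ll T^2\lambda$.
\item For $B\in U\otimes\Qb$ the function $B/A$ on $X$ has degree
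$\le2\gamma$.
\item Let $\p\notin S$ and $G_1G_2\mid\bar f$, where $G_1,G_2$ are
irreducible of degree $\ge n/T$ in $y$. Then there are
$B\in U\otimes\Qb$ and a nonzero $q\in k[x,y]$ of degree $\le(a,b)$
such that every $\p$-integral $\Psi\in\Qb[x,y,z]$ with
$\Psi(x,y,B/A)=0$ on $X$ satisfies
$$G_1\mid\bar\Psi(x,y,q)\quad\text{ and }\quad
G_2\mid\bar\Psi(x,y,0).$$
\end{enumerate}
\end{Lemma}

{\it Proof:} Let $\Omega_1\subset\Omega$ correspond to the
differentials that vanish on the divisor $a(x)_\infty+b(y)_\infty$. It
has codimension $\le an+bm$. For $i\le a$ and $j\le b$ we have
$x^iy^j\Omega_1\subset\Omega$. This holds for the polynomials
themselves and not only modulo $f$, as one sees by multiplying by one
variable at a time and looking at the degree in the other. It follows
that
$$x^ay^b\Omega_1=\Omega\cap x^a\Omega\cap y^b\Omega\cap x^ay^b\Omega,$$
so $h(\Omega_1)\le4h(\Omega)\ll g\lambda$. By (S) the integral
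elements of $\Omega_1$ of size $\ll T\lambda$ span a space of
dimension $\ge g-\gamma$. By Clifford's theorem its base divisor has
degree $\le2\gamma$. Let $A=A_1$ be one of these elements. Choose a
combination $A_2$ of a basis of them, with integer coefficients
between $0$ and $2g$, such that the differentials of $A_1$ and $A_2$
have only the base divisor in common.

Apply lemma 3 to
$$L=\Omega\oplus\Omega,\qquad\mu(B_1,B_2)=A_2B_1-A_1B_2 .$$
We get $h(L_0)+w(e)\ll gT\lambda$. By (S) there is a subspace
$L'\subset L_0$ of codimension $<g/4T$ spanned by integral vectors of
size $\ll T^2\lambda$. Let $U$ be its first projection. Then (1)
holds. For $(B_1,B_2)\in L_0\otimes\Qb$ we have $B_1/A_1=B_2/A_2$ on
$X$. The poles of this function are therefore bounded by the base
divisor, which proves (2).

Let $S$ consist of the primes for which $\deg\bar f\ne\deg f$, or
$\rho(\p)>g/8T$, or $e(\p)>g/4T$, or $\bar f$ shares a factor of
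degree $\ge n/T$ in $y$ with $\bar A$ or with $\bar f_y$. By the
bounds for $w(\rho)$ and $w(e)$ and by \eqref{res}, $S$ has weight
$\ll T^2\lambda$.

In the situation of (3) we have $\bar f=G_1G'$ with $G_1\nmid G'$ and
$G_2\mid G'$. The polynomials $q$ of degree $\le(a,b)$ satisfy
$q\bar A_1,q\bar A_2\in\bar\Omega$. By lemma 4 both products lie in
$\bar\Omega^\circ$ for all $q$ in a subspace of codimension
$\le g/4T$. For such $q$ let $C_i$ be the component of $q\bar A_i$ in
$\bar\Omega\cap(G')$, so that $C_i\equiv q\bar A_i\bmod G_1$. Then
$\bar A_2C_1-\bar A_1C_2$ is divisible by $G_1$ and by $G'$, hence by
$\bar f$. The condition $(C_1,C_2)\in\bar L'$ therefore has
codimension $<e(\p)+g/4T\le g/2T$. Since $(a+1)(b+1)\ge g/T$, some
$q\ne0$ satisfies all these conditions.

Lift $C_1$ to a $\p$-integral $B\in U\otimes\Qb$. Then
$\bar B\equiv q\bar A\bmod G_1$ and $\bar B\equiv0\bmod G_2$. If
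$\Psi$ has degree $j$ in $z$, then $A^j\Psi(x,y,B/A)$ is $f$ times a
polynomial, which is $\p$-integral by Gauss's lemma. Reduce this
identity modulo $\p$. As neither $G_1$ nor $G_2$ divides $\bar A$, we
obtain (3). \qed

\section{Proof of Lemma 2}

Let $E$ be a finite extension of $\Qb(x)$ or of $\Qb(x,y)$. We say
that $\p$ \emph{splits} in $E$ if the Gauss valuation belonging to
$\p$ has more than one extension to $E$. For a field $E$ that is
regular over $K$ we apply this term to $E\Qb$. We use two standard
facts, in which $\Psi$ is an irreducible $\p$-integral polynomial over
$\Qb$ with last variable $z$.
\begin{itemize}
\item[(A)] If $E$ is generated by a root of $\Psi$, $\Psi$ is monic in
$z$ and $\bar\Psi$ is irreducible, then $\p$ does not split in $E$.
\item[(B)] If $E$ contains a root of $\Psi$, and $\bar\Psi$ is nonzero
and has two nonproportional irreducible factors involving $z$, then
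$\p$ splits in $E$.
\end{itemize}
In (A) the residue degree equals the degree. In (B) two roots of
$\Psi$ have nonconjugate residues, and so they induce different
valuations.

We first bound the exceptional primes in terms of one partial degree.

\begin{Lemma}
Let $\Phi$ be an absolutely irreducible polynomial over $\OO$ which is
monic of degree $\ell$ in its last variable. The primes for which
$\bar\Phi$ is reducible have weight $\ll\ell^6\lambda(\Phi)$ in the
case of two variables and $\ll\ell^8\lambda(\Phi)$ in the case of
three variables.
\end{Lemma}

{\it Proof:} Put $\lambda=\lambda(\Phi)$ and assume $\ell\ge2$.

{\sl Two variables.} Choose a prime number $N$ with
$2\ell+2<N\ll\ell$ and replace $\Phi(x,y)$ by $\Phi(x^N,y)$. Reducible
reductions stay reducible. As $N$ is prime to $\ell!$, the new
polynomial is absolutely irreducible. For the same reason all fields
between $K(x)$ and its function field $E_0$ are, over $\Qb$, pullbacks
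under $x\mapsto x^N$. Such a field $E$ is therefore of one of two
kinds. Either it is unramified outside $0$ and $\infty$. Then $E\Qb$
is generated by a root of $x$, and no prime splits by (A). Or it has
at least $N$ branch points, and then its genus is $\ge2$.

We claim that a field $E$ of the second kind has a proper subfield
$E'\supset K(x)$ such that the primes which split in $E$ but not in
$E'$ have weight $\ll\ell^5\lambda$.

Let $n=[E:K(x)]$. The coefficients of the minimal polynomial of $y$
over $E$ generate $E$ over $K(x)$. Hence so does its value at some
integer $c_0$ between $0$ and $\ell^2$. Each of the $n$ conjugates of
this value is a product of $\ell/n$ factors $c_0-y_i$, where the $y_i$
are roots of $\Phi$. These roots are integral over $\OO[x]$, are at
most $e^\lambda$ on $|x|=1$ and grow at most like $|x|^{\deg_x\Phi}$.
So $E$ is the function field of a monic, absolutely irreducible
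$f\in\OO[x,y]$ of degree $n$ in $y$ with
$\lambda(f)\ll\ell\lambda$.

Let $g$ be the genus of $E$. Apply lemma 5 to $f$ with $T=4\ell^2$,
$a=\lfloor g/T\rfloor$ and $b=0$. The set $S$ has weight
$\ll\ell^5\lambda$, and the functions $\phi=B/A$ with $B\in U$ have
degree $\le g/\ell$. None of them generates $E$ over $K(x)$, for
otherwise $g\le(n-1)(\deg\phi-1)<g$. They form a vector space, so by
the primitive element theorem they generate a proper subfield $E'$.

Suppose that $\p\notin S$ splits in $E$. Then $\bar f$ is reducible by
(A), and part (3) of lemma 5 gives $B$ and $q=q(x)$. Let $\Psi(x,z)$
be the irreducible polynomial of $B/A$, scaled to be $\p$-integral
with $\bar\Psi\ne0$. The polynomials $\bar\Psi(x,q)$ and
$\bar\Psi(x,0)$ are free of $y$, while $G_1$ and $G_2$ are not. So
both vanish, and $\p$ splits in $E'$ by (B). This proves the claim.

Starting from $E_0$ we reach a field of the first kind in fewer than
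$\ell$ steps. So the primes that split in $E_0$ have weight
$\ll\ell^6\lambda$. By (B) they include all primes for which
$\bar\Phi$ is reducible and squarefree. By \eqref{res} those for which
it is not squarefree have weight $\ll\ell\lambda$.

{\sl Three variables.} We restrict $\Phi(x,y,z)$ to two lines. In
characteristic $0$ the number of absolutely irreducible factors of a
squarefree polynomial in $x,z$, monic in $z$, is the corank of a
variant of Ruppert's matrix \cite[Theorem 2.3]{G}. Its entries are
linear in the coefficients, and its order is polynomial in the degree.
So $\Phi(x,\xi,z)$ has as many absolutely irreducible factors as
$\Phi$ has over the algebraic closure of $K(y)$, except for
$e^{O(\lambda)}$ values of $\xi$. The same holds for
$\Phi(\zeta,y,z)$ and $K(x)$. Choose $N$ with $\log N\ll\lambda$ and
$N$-th roots of unity $\zeta,\xi$ which are not exceptional and for
which $\Phi(\zeta,\xi,z)$ has distinct roots
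$\beta_1,\dots,\beta_\ell$.

The absolutely irreducible factors of $\Phi(x,\xi,z)$ and of
$\Phi(\zeta,y,z)$ define two partitions of the $\beta_i$. We claim
that no nonempty proper subset is a union of classes for both. Write
the roots of $\Phi$ as power series at $(\zeta,\xi)$ with constant
terms $\beta_i$, and let $F$ be the field they generate over
$\Qb(x,y)$. Let $F_1$ and $F_2$ be the algebraic closures of $\Qb(x)$
and $\Qb(y)$ in $F$. Then $F_1(y)\cap F_2(x)=\Qb(x,y)$. So the Galois
groups of $F$ over $F_1(y)$ and over $F_2(x)$ generate a group which
is transitive on the roots. The orbits of the second group correspond
to the factors of $\Phi$ over $F_2$, and these are absolutely
irreducible. By the choice of $\xi$ they remain so for $y=\xi$. Thus
the orbits of the two groups are the classes of the two partitions,
which proves the claim.

Discard the primes dividing $N$ and replace $K$ by $K(\zeta,\xi)$.
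Then discard the primes dividing the discriminant of
$\Phi(\zeta,\xi,z)$. The weight lost is $\ll\ell\lambda$, and the
remaining primes are unramified in $K'=K(\beta_1,\dots,\beta_\ell)$.
The two monic factors whose classes contain $\beta_i$ are integral and
defined over $K(\beta_i)$. The bound for the roots on the unit circle
shows that they have size $\ll\ell\lambda$. The differents of the two
extensions we have made divide $N$ and $\Phi_z(\zeta,\xi,\beta_i)$.
Hence over $K(\beta_i)$ these factors have
$\lambda(\cdot)\ll\ell\lambda$. By the case of two variables, the
remaining primes of $K'$ for which one of these at most $2\ell$
factors becomes reducible have weight $\ll\ell^8\lambda$.

At any other remaining prime, the $\bar\beta_i$ that belong to a
factor of $\bar\Phi$ form a union of classes for both partitions. So
$\bar\Phi$ is irreducible. \qed

\bigskip

{\it Proof of Lemma 2:} Put $\lambda=\lambda(f)$. For (1) let $f_n(x)$
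be the leading coefficient of $f$ in $y$. Discard the primes with
$\bar f_n=0$ and apply lemma 6 to $\Phi=f_n^{n-1}f(x,y/f_n)$, which
has $\lambda(\Phi)\ll n\lambda$.

For (2) we show that the functions given by lemma 5 come from a cover
of the plane of bounded degree. This is modelled on the principle of
Halphen and Castelnuovo that a curve of large genus lies on a surface
of small degree. Put
$$\ell=33M,\qquad\varepsilon=\frac1{7\ell^4},\qquad
T=\varepsilon^{-2}.$$
By (1) we may assume $n\ge1/\varepsilon$, and then $g\ge2$. Apply
lemma 5 with $a=\lfloor\varepsilon m\rfloor$ and
$b=\lfloor\varepsilon n\rfloor$. This is allowed because $g\le mn$ and
$\gamma\le3\varepsilon mn<g$. Let $\mathcal U$ be the space of the
functions $B/A$ with $B\in U\otimes\Qb$. They have degree
$\le6\varepsilon mn$.

{\sl Step 1: Equations of small degree.} Let
$a'=\lfloor\ell\varepsilon m\rfloor$ and
$b'=\lfloor\ell\varepsilon n\rfloor$. For $\phi\in\mathcal U$ the
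functions $x^iy^j\phi^h$ with $i\le a'$, $j\le b'$, $h\le\ell$ are
linearly dependent. Otherwise they would map $X$ birationally onto a
nondegenerate curve in $\PP^r$ of degree $D\le8\ell\varepsilon mn$,
with $r-1\ge\ell^3\varepsilon^2mn$. Castelnuovo's bound would give the
contradiction
$$g\le\frac{D^2}{2(r-1)}\le\frac{32\,mn}\ell<\frac{mn}M .$$

{\sl Step 2: The cover.} Call a nonzero $\Psi\in\Qb[x,y,z]$
\emph{small} if its partial degrees are at most $(2a',2b',\ell)$.
Extend the valuation $\ord_f$ from $\Qb(x,y)$ to an algebraic closure.
The residue field contains $\Qb(X)$. A \emph{lift} of
$\phi\in\mathcal U$ is a root of a small polynomial which has residue
$\phi$. The leading coefficient in $z$ of a small $\Psi$ is not
divisible by $f$. So if $\Psi(x,y,\phi)=0$, then one of the roots of
$\Psi$ is a lift. By step 1 lifts exist.

If $\theta$ has irreducible polynomial $\Psi$, then
$\deg_y\Psi/\deg_z\Psi$ is the Weil height of $\theta$ over the
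rational function field in $y$ with constants $\Qb(x)$. This height is
subadditive, and for a lift it is at most $2b'$. Let $\theta$ be a
$\Qb$-linear combination of three lifts. Then $\deg_z\Psi\le\ell^3$
and $\deg_y\Psi\le6b'\ell^3<n$. If $\theta$ has residue $0$, then $f$
divides $\Psi(x,y,0)$. Hence $\Psi(x,y,0)=0$ and $\theta=0$. So each
$\phi$ has a unique lift $\hat\phi$, and $\phi\mapsto\hat\phi$ is
linear.

Let $E$ be the field generated by all lifts over $\Qb(x,y)$. By the
primitive element theorem it is generated by one lift, so it has
degree $\le\ell$. The lifts that do not generate $E$ lie in fewer than
$\ell$ proper subspaces. Hence $E$ is generated by $\hat\phi_0$, where
$\phi_0=B_0/A$ and $B_0\in U$ is integral of size $\ll T^2\lambda$.

{\sl Step 3: Few primes split in $E$.} We may assume
$E\ne\Qb(x,y)$. Let $L=K^N$ be the space of polynomials over $K$ of
degree $\le(2a',2b',\ell)$. Apply lemma 3 with
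$\mu\Psi=A^\ell\Psi(x,y,B_0/A)$ and $j=\ell+1$. It gives
$h(L_0)\ll N\ell T^2\lambda$. Multiplying the equation of step 1 by
polynomials of degree $\le(a',b')$ shows that
$\dim L_0\ge N/(4\ell+4)$. By (S) there is a small
$\Psi_0\in\OO[x,y,z]$ of size $\ll\ell^2T^2\lambda$ with
$\Psi_0(x,y,\phi_0)=0$. By uniqueness $\hat\phi_0$ is a root of
$\Psi_0$.

The irreducible polynomial of $\hat\phi_0$ is defined over $K$. Indeed
its conjugates over $K$ are small and vanish at $(x,y,\phi_0)$, so
they all have the root $\hat\phi_0$. Let $C(x,y)$ be the leading
coefficient of $\Psi_0$ in $z$. Then $C\hat\phi_0$ is integral over
$\OO[x,y]$. Under every complex embedding its conjugates are bounded
by the sum of the absolute values of the coefficients of the powers of
$z$ in $\Psi_0$. So its monic minimal polynomial $\Phi$ lies in
$\OO[x,y,z]$, is absolutely irreducible, and has
$\lambda(\Phi)\ll\ell^3T^2\lambda$. By lemma 6 and (A) the primes that
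split in $E$ have weight
$\ll\ell^{11}T^2\lambda\ll M^{27}\lambda$.

{\sl Step 4: The primes in question split in $E$.} Let $\p\notin S$
and $G_1G_2\mid\bar f$ with $G_i$ irreducible and $\deg_yG_i\ge n/M$.
Take $B$ and $q$ from part (3) of lemma 5. Let $\Psi$ be the
irreducible polynomial of the lift of $B/A$, scaled to be
$\p$-integral with $\bar\Psi\ne0$. It is small and vanishes at
$(x,y,B/A)$. The polynomials $\bar\Psi(x,y,q)$ and $\bar\Psi(x,y,0)$
have degree at most $2b'+\ell b<n/M$ in $y$, and they are divisible by
$G_1$ and $G_2$ respectively. So both vanish. Thus $z-q$ and $z$
divide $\bar\Psi$, and $\p$ splits in $E$ by (B).

As $S$ has weight $\ll M^{16}\lambda$, the lemma follows. \qed

\section{Examples}

We prove the two parts of the proposition.

(1) Fix $m\ge2$ and consider, for integers $a\ge2$,
$$f=x-a+(x^m-1)y .$$
This polynomial is absolutely irreducible and has four terms and
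height $a$. Modulo each prime divisor of $a^m-1$ the binomial $x-a$
splits off. Let $\operatorname{rad}N$ be the product of the primes
dividing $N$. The series
$\sum_NN^{-\varepsilon}/\operatorname{rad}N$ converges for every
$\varepsilon>0$, as its Euler product shows. So only $O_m(X^{3/4})$
positive integers $N\le X^m$ have
$\operatorname{rad}N\le X^{1/2}$. Hence for most $a\le X$ the value at
$a$ of each cyclotomic factor of $x^m-1$ has radical $>X^{1/2}$. A
prime $p>m$ divides at most one of these values. If $m$ has $\tau$
divisors, the product of the primes $p>2m^2$ for which $f\bmod p$ is
reducible is therefore $\gg_mH^{\tau/2}$ for infinitely many $a$.
Since $\tau$ is unbounded, this proves (1).

(2) Fix $m\ge2$ and let $p$ be one of the infinitely many odd primes
modulo which $u^m-2$ has a root $\theta$. By the box principle there
is a nonzero $a\in\Z[u]$ of degree $<m$ and height $\le p^{1/m}$ with
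$a(\theta)\equiv0\bmod p$. It is prime to the irreducible polynomial
$u^m-2$. So
$$f=a(x+y)+\bigl((x+y)^m-2\bigr)\,y$$
is absolutely irreducible. It has $t\le(m+2)^2$ terms and height
$H\ll_mp^{1/m}$. Modulo $p$ it has the factor $x+y-\theta$, which has
three terms. It also has the irreducible factor
$a_1(x+y)+b_1(x+y)y$, where $a_1/b_1$ is $\bar a/(u^m-2)$ in lowest
terms. This factor has at least three terms because
$0\le\deg a_1<\deg b_1$. So $p$ is not good, and $p\gg_mH^m$ with
$m\ge\sqrt t-2$. This proves (2). \qed

\begin{thebibliography}{ACGH}
\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths,
J. Harris, Geometry of algebraic curves I, Springer 1985.
\bibitem[AS]{AS} F. Amoroso, M. Sombra, Factorization of bivariate
sparse polynomials, Acta Arith. {\bf 191} (2019), 361--381.
\bibitem[Be]{Be} P. Beelen, A generalization of Baker's theorem,
Finite Fields Appl. {\bf 15} (2009), 558--568.
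\bibitem[BG]{BG} E. Bombieri, W. Gubler, Heights in Diophantine
geometry, Cambridge University Press 2006.
\bibitem[BM]{BM} W. D. Brownawell, D. W. Masser, Vanishing sums in
function fields, Math. Proc. Cambridge Philos. Soc. {\bf 100} (1986),
427--434.
\bibitem[F]{Fa} G. Faltings, Calculus on arithmetic surfaces, Ann. of
Math. {\bf 119} (1984), 387--424.
\bibitem[FMZ]{FMZ} C. Fuchs, V. Mantova, U. Zannier, On fewnomials,
integral points, and a toric version of Bertini's theorem, J. Amer.
Math. Soc. {\bf 31} (2018), 107--134.
\bibitem[G]{G} S. Gao, Factoring multivariate polynomials via partial
differential equations, Math. Comp. {\bf 72} (2003), 801--822.
\bibitem[GR]{GR} S. Gao, V. M. Rodrigues, Irreducibility of
polynomials modulo $p$ via Newton polytopes, J. Number Theory
{\bf 101} (2003), 32--47.
\bibitem[L]{L} Q. Liu, Algebraic geometry and arithmetic curves,
Oxford University Press 2002.
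\bibitem[MB]{MB} L. Moret-Bailly, La formule de Noether pour les
surfaces arithm\'etiques, Invent. Math. {\bf 98} (1989), 491--498.
\bibitem[R]{R} W. M. Ruppert, Reducibility of polynomials $f(x,y)$
modulo $p$, J. Number Theory {\bf 77} (1999), 62--70.
\bibitem[Sa]{Sa} T. Saito, Conductor, discriminant, and the Noether
formula of arithmetic surfaces, Duke Math. J. {\bf 57} (1988),
151--173.
\bibitem[Su]{Su} X. Sun, On relative canonical sheaves of arithmetic
surfaces, Math. Z. {\bf 223} (1996), 709--723.
\bibitem[V]{V} J. F. Voloch, Diagonal equations over function fields,
Bol. Soc. Brasil. Mat. {\bf 16} (1985), 29--39.
\bibitem[W]{W} R. Wilms, New explicit formulas for Faltings'
delta-invariant, Invent. Math. {\bf 209} (2017), 481--539.
\bibitem[Z]{Z} U. Zannier, On the reduction modulo $p$ of an
absolutely irreducible polynomial $f(x,y)$, Arch. Math. {\bf 68}
(1997), 129--138.
\end{thebibliography}

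\end{document}
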